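\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{eg}{Example}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^2(\mathbb{C})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Plane foliations with a single singularity]{Plane foliations with a single singularity:\\ existence in every degree and classification in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerveau, D\'eserti, Garba Belko and Meziani showed that, up to automorphism, exactly four quadratic foliations of the projective plane have a single singular point. We describe the foliations of any degree $d$ with a single singular point by means of one plane curve of degree $d+1$. We deduce that this point can be a saddle-node if and only if $d\geq2$, and can be nilpotent if and only if $d\neq2$. In degree $3$ we give a complete classification with explicit normal forms. For $d\geq 2$, the variety of foliations with a single singularity is irreducible if and only if $d\leq3$, and every partition of $d^2+d+1$ is the list of Milnor numbers of a foliation of degree $d$.
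\end{abstract}

\maketitle

\section*{Introduction}

Let $\F$ be a holomorphic foliation of degree $d\geq1$ on $\PP$. We write it in homogeneous coordinates as
\begin{equation}\label{omega}
\omega=P\,\dd y-Q\,\dd x+B\,\dd z,\qquad zB=xQ-yP,
\end{equation}
where $P,Q,B$ are forms of degree $d+1$ with no common factor. Their common zeros are the singular points of $\F$. In the chart $z=1$ the foliation is tangent to $X=P\partial_x+Q\partial_y$, and $B=\det(\R,X)$, where $\R=x\partial_x+y\partial_y$. In the chart $y=1$ it is given by $B\,\dd z-Q\,\dd x$. The Milnor numbers of the singular points add up to
$$n=d^2+d+1.$$
Foliations of degree $d$ form a Zariski open subset $\mathscr{F}(2;d)$ of a projective space of dimension $d^2+4d+2$. Let $\U(d)$ be the closed subset of those with a single singular point. We place this point at $p=(0:0:1)$. Since $n>1$, the linear part of $X$ at $p$ is not invertible, and one of the following holds:
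\begin{itemize}
\item[\texttt{1.}] it is nonzero and nilpotent, and $p$ is called \emph{nilpotent};
\item[\texttt{2.}] it has one nonzero eigenvalue, and $p$ is a \emph{saddle-node};
\item[\texttt{3.}] it is zero.
\end{itemize}

Cerveau, D\'eserti, Garba Belko and Meziani \cite{CDGM} proved that $\U(2)$ consists of four orbits. One is a saddle-node, three have zero $1$-jet, and none is nilpotent. A complete classification has so far been known only for $d\leq2$ (see the introduction of \cite{Al}). Singularities of multiplicity $d$ are described in \cite{BM} for $d=3$ and in \cite{MP} for all $d$. Families of degree $3$ and multiplicity $2$ appear in \cite{AR,CPV}.

The case of a nonzero $1$-jet is of particular interest, because the foliation then has no invariant algebraic curve \cite{AP,FPR}. Nilpotent examples are known in odd degree \cite{AP,AM}, and \cite{FPR} contains several examples of degree $3$. The closest work to ours is that of Alc\'antara \cite{Al}. She describes these foliations by determinantal conditions on their singular scheme, writes down the equations for $d=3$, and finds the first example of degree $4$, a saddle-node. As recorded there, no example was known in even degree $d\geq6$. We know of no earlier saddle-node of degree $d\geq5$, and of no earlier nilpotent example of even degree.

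We work with the curve $\Gamma=(B=0)$, along which $\F$ is tangent to the lines through $p$. It is the \emph{polar curve} of $p$; polar curves of foliations are studied in \cite{CO}. Proposition \ref{polar} identifies the foliations whose only singular point is $p$, in any degree and of any multiplicity, with pairs made of $\Gamma$ and a nowhere vanishing section on $\Gamma\setminus\{p\}$. For a nonzero $1$-jet it takes the following form. A curve singularity of type $A_{2k-1}$ consists of two smooth branches with intersection number $k$.

\begin{theorem}\label{structure}
The foliations of degree $d$ whose only singular point is $p$, and whose $1$-jet at $p$ is nonzero, are the following.
\begin{itemize}
\item[\texttt{1.}] Let $\Gamma$ be a reduced irreducible curve of degree $d+1$ with a singularity $A_{2k-1}$ at $p$, and let $\widetilde\Gamma$ be its normalization at $p$ alone. Each ordering $(p_1,p_2)$ of the two points above $p$ for which
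\begin{equation}\label{star}
\OO_{\widetilde\Gamma}(d)\simeq\OO_{\widetilde\Gamma}\big((n-k)p_1+(k-1)p_2\big)
\end{equation}
gives exactly one foliation, with polar curve $\Gamma$. The point $p$ is a saddle-node if $k=1$ and is nilpotent if $k\geq2$.
\item[\texttt{2.}] Let $d$ be odd. Let $(u=0)$ be an irreducible curve of degree $\frac{d+1}{2}$ which passes through $p$ and is smooth there, and let $(F=0)$ be a curve of degree $d$ meeting it only at $p$. Write $u=\det(\R,Y)$ with $\deg Y\leq\frac{d-1}{2}$. Then $X=uY+F\R$ gives a foliation for which $p$ is nilpotent.
\end{itemize}
\end{theorem}

By smoothing arrangements of lines and conics we then settle the existence problem. The absence of nilpotent examples found in \cite{CDGM} turns out to be peculiar to degree $2$.

\begin{theorem}\label{existence}
There is a foliation of degree $d$ whose only singular point is a saddle-node if and only if $d\geq2$. There is a foliation of degree $d$ whose only singular point is nilpotent if and only if $d\neq2$.
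\end{theorem}

In degree $3$ everything can be made explicit. We need one notation. Let $f,g$ be coprime forms in $x,y$ of degrees $r\geq2$ and $r+1$, and let $\Pi$ be a form in $x,y$ of degree $3r$. By Lemma \ref{monoid} there is a unique vector field
$$X(f,g,\Pi)=X_{r-1}+X_r+\phi\R,$$
with $X_j$ homogeneous of degree $j$ and $\phi$ a form of degree $r$, which equals $(\Pi/f^2)\R$ along the curve $f+g=0$. It satisfies $\det(\R,X(f,g,\Pi))=\rho\,(f+g)$, where
\begin{equation}\label{rho}
\rho=\rho(f,g,\Pi)=\sum_{f=0}\operatorname{Res}\frac{\Pi\,(y\,\dd x-x\,\dd y)}{fg^2}.
\end{equation}
We say that a form is \emph{supported on $f$} if it is nonzero and all its linear factors divide $f$.

\begin{theorem}\label{cubic}
A foliation of degree $3$ has a single singular point if and only if it is conjugate, by an automorphism of $\PP$, to a member of one of the ten families below. Members of different families are not conjugate.

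Families \texttt{1}--\texttt{3} are given by $B\,\dd z-Q\,\dd x$ in the chart $y=1$. The others are given by $X$ in the chart $z=1$. There $u=y-x^2$, $\alpha\in\C$, and $\ell,\phi$ are forms in $x,y$ of degrees $1$ and $3$.

\smallskip
\noindent\emph{Saddle-node.}
\begin{itemize}
\item[\texttt{1.}] For $(\sigma,\tau,\beta)\in\C^3$ put
\begin{gather*}
W=\sigma^2-x,\qquad T=\sigma+(x+\tau)W,\qquad V=(T^2-x)/W,\\
b=TW+\beta V,\qquad c=W^2+\beta T,\qquad D=Wc+\beta b,\qquad \zeta=z+(\beta-1)x^2,
\end{gather*}
and assume $\beta\neq1$ and $D(0)\neq0$. Then
$$B=x\zeta^2+b\zeta+c,\qquad Q=x^{-2}\big(D(0)(V\zeta+T)+(xz-b(0)-\gamma x)B\big),$$
where $\gamma=b'(0)+\big(\beta c(0)-D'(0)b(0)\big)/D(0)$. The parameters conjugate to $(\sigma,\tau,\beta)$ are exactly the $(\theta\sigma,\theta^2\tau,\beta)$ with $\theta^3=1$.
\end{itemize}
\emph{Nilpotent} (with $w=z+ax^2$).
\begin{itemize}
\item[\texttt{2.}] For $t\neq0$ and $a\neq0,-1$,
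\begin{align*}
B&=w^2+\big(x^2+(1-t)x+t\big)w+tx,\\
Q&=\big((a+1)(x+3-2t)+t-1\big)B-(a+1)^2M,\\
M&=(x+1-t)\big(x^2+(2-t)x+1+t\big)w+t\big(x^2+(2-t)x+1\big).
\end{align*}
\item[\texttt{3.}] For $a\neq0$,
$$B=w^2-x^2+1,\quad Q=(ax+1)B-\tfrac{a^2}{8}M,\quad M=(8x^3-4x)w+8x^4-8x^2+1.$$
\item[\texttt{4.}] $u(\partial_x+x\partial_y)+\big(y^3+(\alpha+\ell)u\big)\R$.
\end{itemize}
\emph{Multiplicity $2$.}
\begin{itemize}
\item[\texttt{5.}] $X(f,g,\Pi)$, with $\deg f=3$, $\rho\neq0$ and $\Pi$ supported on $f$.
\item[\texttt{6.}] $h\,X(f,g,\Pi)+m^3\R$, with $\deg f=2$, $\rho\neq0$, $h$ and $m$ independent linear forms, and $h\Pi+m^3f^2$ supported on $f$.
\item[\texttt{7.}] $xu\,\partial_y+(y^3+\alpha xu)\R$.
\item[\texttt{8.}] $yu\,\partial_x+(y^3+\ell u)\R$, with $y\nmid\ell$.
\item[\texttt{9.}] $x^3\partial_y+(x+x\ell+\phi)\R$, with $x\nmid\phi$.
\end{itemize}
\emph{Multiplicity $3$} (already known \cite{BM,MP}).
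\begin{itemize}
\item[\texttt{10.}] $X_3+\phi\R$, with $\phi$ prime to $\det(\R,X_3)$ and $X_3$ one of
$$x^3\partial_y+x\ell\R,\qquad xy(x\partial_y+\alpha\R),\qquad xy(y\partial_y+\alpha\R),\qquad xy(x-y)\partial_y.$$
\end{itemize}
\end{theorem}

These results give information on the variety $\U(d)$. The inequality $\dim\U(d)\geq3d+2$ is due to Alc\'antara and Pantale\'on-Mondrag\'on \cite{AP}.

\begin{theorem}\label{variety}
Let $d\geq2$.
\begin{itemize}
\item[\texttt{1.}] $\U(d)$ has an irreducible component of dimension exactly $3d+2$ whose general member is a saddle-node.
\item[\texttt{2.}] $\U(d)$ is irreducible if and only if $d\leq3$.
\item[\texttt{3.}] Every partition of $d^2+d+1$ is the list of Milnor numbers of a foliation of degree $d$ all of whose singular points have nonzero $1$-jet.
\end{itemize}
\end{theorem}

For $d\geq4$ our description is by curves and not by normal forms. We do not determine all the components of $\U(d)$, nor its dimension.

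\section{Foliations of degree $d$ having a single singularity}

\subsection{The polar curve}

Suppose that $p$ is singular for $\F$. The form $B$ is nonzero, since otherwise $P$ and $Q$ would have a common factor of degree $d$. As $P(p)=Q(p)=0$, the curve $\Gamma$ is singular at $p$. We regard $\Gamma$ as a scheme, possibly non-reduced. On it $xQ=yP$, so
$$\lambda=\frac Px=\frac Qy$$
is a section of $\OO_\Gamma(d)$ over $\Gamma\setminus\{p\}$. In the chart $z=1$ we have $X=\lambda\R$ along $\Gamma$. By \eqref{omega}, \emph{the singular points of $\F$ other than $p$ are the zeros of $\lambda$}.

\begin{defi}
Let $\Gamma$ be a curve of degree $d+1$, singular at $p$. A section $\lambda$ of $\OO_\Gamma(d)$ over $\Gamma\setminus\{p\}$ is \emph{admissible} if it vanishes nowhere, $x\lambda$ and $y\lambda$ extend to $\Gamma$, and $\lambda$ does not extend to $\Gamma$.
\end{defi}

\begin{pro}\label{polar}
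The map $\F\mapsto(\Gamma,\C\lambda)$ is a bijection from the foliations of degree $d$ whose only singular point is $p$ to the pairs made of a curve of degree $d+1$ singular at $p$ and an admissible section, taken up to a scalar. Every component of such a curve passes through $p$.
\end{pro}

\begin{proof}
Every global section of $\OO_\Gamma(j)$ is the restriction of a form of degree $j$. If the section $\lambda$ of a foliation extended, there would be a form $F$ and constants $\alpha,\beta$ with $P=xF+\alpha B$ and $Q=yF+\beta B$. Then $zB=(\beta x-\alpha y)B$, which is absurd. So $\lambda$ is admissible.

Conversely, let $\lambda$ be admissible on $\Gamma=(B=0)$. Then $x\lambda$ and $y\lambda$ are restrictions of forms $P,Q$ of degree $d+1$, each determined up to a constant multiple of $B$. We have $xQ-yP=\ell B$ with $\ell$ linear, and exactly one choice of $P,Q$ gives $\ell=cz$ with $c\in\C$. If $c=0$, then $P=xF$ and $Q=yF$, so $\lambda=F$ extends. Hence $c\neq0$, and $P\,\dd y-Q\,\dd x+cB\,\dd z$ satisfies \eqref{omega}. It vanishes at $p$ because $B$ has order at least $2$ there. It vanishes nowhere else because $\lambda$ has no zero. This construction is inverse to the given map.

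Finally, a section of $\OO(d)$ on a complete curve has a zero, so no component of $\Gamma$ avoids $p$.
\end{proof}

\subsection{Case of a nonzero $1$-jet}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $p$ be the only singular point. The linear part of $X$ is $\ell v$, with $\ell$ a linear form and $v$ a constant vector. The quadratic part of $B$ is then $\ell\det(\R,v)$. So the $1$-jet is nonzero exactly when $\Gamma$ has multiplicity $2$ at $p$, and $p$ is a saddle-node exactly when $\Gamma$ has a node there. Assume that the multiplicity is $2$. Since all components pass through $p$, either $\Gamma$ is reduced with at most two components, or $B=u^2$ with $(u=0)$ irreducible and smooth at $p$.

If $B=u^2$, write $u=\det(\R,Y)$ as in the statement. Then $\det(\R,X-uY)=0$, so $X=uY+F\R$ with $\deg F\leq d$. On $(u=0)$ we have $\lambda=F$. This gives case \texttt{2} and its converse.

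Suppose that $\Gamma$ is reduced. In suitable local coordinates it is $\eta^2=\xi^j$ with $j\geq2$, and its local ring is $\OO=\C\{\xi\}\oplus\C\{\xi\}\eta$. We have $\xi\lambda\in\OO$ if and only if $\lambda=(f_0+g\eta)/\xi$ with $f_0,g\in\C\{\xi\}$. In that case $\eta\lambda\in\OO$ if and only if $f_0(0)=0$. So the conditions at $p$ in the definition of admissibility say exactly that
\begin{equation}\label{local}
\lambda=f(\xi)+g(\xi)\frac{\eta}{\xi},\qquad f,g\in\C\{\xi\},\quad g(0)\neq0.
\end{equation}
In particular $\lambda$ is holomorphic on the normalization of $\Gamma$. It has $d(d+1)$ zeros there, all above $p$.

If $j$ is odd, then $\Gamma$ is irreducible, and the genus formula gives $j-1\leq d(d-1)$. Put $\xi=t^2$ and $\eta=t^j$. The two terms of \eqref{local} have orders of different parity, so $\lambda$ has order at most $j-2<d(d+1)$. This is a contradiction.

Hence $j=2k$, and the genus formula gives $2(k-1)\leq d(d-1)$. On the two branches $\lambda=f\pm g\,\xi^{k-1}$. If $f$ had order less than $k-1$, the two orders would add up to less than $d(d+1)$. So both are at least $k-1$, and one of them equals $k-1$. We number the branches so that the orders are $n-k$ at $p_1$ and $k-1$ at $p_2$. Note that $n-k>k-1$.

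If $\Gamma$ had two components $\Gamma_1\ni p_1$ and $\Gamma_2\ni p_2$, we would get
$$d\deg\Gamma_2=k-1<\deg\Gamma_1\cdot\deg\Gamma_2\leq d\deg\Gamma_2.$$
So $\Gamma$ is irreducible, and \eqref{star} holds.

Conversely, \eqref{star} provides a section of $\OO_{\widetilde\Gamma}(d)$ with divisor $(n-k)p_1+(k-1)p_2$, unique up to a scalar. The difference of its expansions on the two branches has order exactly $k-1$, and their sum has order at least $k-1$. It is therefore of the form \eqref{local}, and Proposition \ref{polar} applies.
\end{proof}

\begin{rem}\label{low}
An irreducible conic is smooth, so there is no saddle-node for $d=1$. An irreducible cubic has no $A_{2k-1}$ with $k\geq2$, so there is no nilpotent example for $d=2$. For a nodal cubic, \eqref{star} is automatic. All such cubics are projectively equivalent to $xyz+x^3+y^3=0$, whose branches are exchanged by a symmetry. This recovers the uniqueness of the quadratic saddle-node of \cite{CDGM}.
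\end{rem}

\subsection{Existence in every degree}

For an irreducible curve with no other singularity, \eqref{star} imposes as many conditions as the genus. We solve them near a curve with rational components. The idea of twisting by the components of a special fibre, and of adjusting the gluing through the smoothing parameters, is classical; see \cite{EM} and \cite[Lemma 6]{FP}. We prove the version that we need.

We use the relative Jacobian of a family of connected nodal curves of arithmetic genus $g$ \cite[\S\S9.2, 9.4]{BLR}. It is smooth of relative dimension $g$ over the base, and it parametrizes the line bundles of degree zero on every component of a fibre.

\begin{lem}\label{smoothing}
Let $\mathcal C\to(S,0)$ be a family of connected nodal curves of arithmetic genus $g$ over a smooth germ, and let $\mathcal M$ be a line bundle on $\mathcal C$. Assume the following.
\begin{itemize}
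\item[\texttt{1.}] The components $C_1,\dots,C_m$ of the central fibre are smooth and rational.
\item[\texttt{2.}] Near each node $\nu$ of the central fibre the family is $\xi_\nu\eta_\nu=q_\nu$, and the functions $q_\nu$ are part of a coordinate system on $S$.
\item[\texttt{3.}] There are positive integers $w_\nu$ such that, for every $i$,
\begin{equation}\label{flow}
\deg\mathcal M|_{C_i}=\sum_{j>i}\ \sum_{\nu\in C_i\cap C_j}w_\nu-\sum_{j<i}\ \sum_{\nu\in C_i\cap C_j}w_\nu.
\end{equation}
\end{itemize}
Then there are points of $S$, arbitrarily close to $0$, over which the fibre is smooth and $\mathcal M$ is trivial. They can be chosen so that, near each of them, the locus where $\mathcal M$ is trivial is smooth of codimension $g$.
\end{lem}

\begin{proof}
Let $(q,\sigma)$ be coordinates on $S$, and let $N$ be a common multiple of the $w_\nu$. For $\nu\in C_i\cap C_j$ with $i<j$, put $l_\nu=(j-i)N/w_\nu$, and let $\xi_\nu$ be the coordinate along $C_i$. Pull the family back to a space $S'$ with coordinates $(s,c,\sigma)$, where $c_\nu\in\C^*$, by
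$$q_\nu=c_\nu s^{l_\nu}.$$
The fibres over $s\neq0$ are smooth. The fibres over $s=0$ keep all their nodes, and their components sweep out Weil divisors $Z_1,\dots,Z_m$.

Put $Z=\sum_i iN\,Z_i$. Near $\nu$ we have $\operatorname{div}(s)=Z_i+Z_j$ and $\operatorname{div}(\xi_\nu)=l_\nu Z_j$. Thus $Z$ is Cartier, with local equation
\begin{equation}\label{glue}
s^{iN}\xi_\nu^{w_\nu}=c_\nu^{w_\nu}\,s^{jN}\eta_\nu^{-w_\nu}.
\end{equation}
Division by $s^{iN}$ identifies $\OO(-Z)|_{C_i}$ with $\OO_{C_i}(\sum\mp w_\nu\,\nu)$. The sign is $-$ at the nodes on later components and $+$ at the nodes on earlier ones. By \eqref{flow}, $\mathcal M(-Z)$ has degree zero on every component of every fibre. It defines a holomorphic section $\psi$ of the relative Jacobian over $S'$.

Over a point $(0,c,0)$, a line bundle of degree zero on each component is given by its gluing constants at the nodes, up to one scalar for each component. So the Jacobian there is a quotient of the torus $\prod_\nu\C^*$. By \eqref{glue}, $\psi(0,c,0)$ is the class of $(\kappa_\nu c_\nu^{w_\nu})_\nu$, where the constants $\kappa_\nu\neq0$ do not depend on $c$. Choose $c$ with $\kappa_\nu c_\nu^{w_\nu}=1$ for all $\nu$. Then $\psi$ vanishes at $(0,c,0)$, and its derivative in the directions $c$ has rank $g$.

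By the implicit function theorem, the zero locus of $\psi$ is smooth of codimension $g$ near this point, and it contains points with $s\neq0$. At such points $\OO(Z)$ is trivial on the fibre and $S'\to S$ is a submersion. The lemma follows.
\end{proof}

\begin{pro}\label{curves}
Let $k\in\{1,2\}$ and $d>k$. There is an irreducible curve of degree $d+1$, smooth except for a singularity $A_{2k-1}$ at $p$, which satisfies \eqref{star}. For $k=1$ it can be chosen so that, near it, the curves with a node at $p$ satisfying \eqref{star} form a smooth family of dimension $3d$.
\end{pro}

\begin{proof}
Put $m=d-k+2\geq3$. Let $\Gamma_0$ be the union of
$$C_1=(yz^{k-1}=x^k),\qquad d-k\text{ general lines }C_2,\dots,C_{m-1},\qquad C_m=(y=0).$$
It has degree $d+1$. The curves $C_1$ and $C_m$ meet only at $p$, where $\Gamma_0$ has an $A_{2k-1}$. The other singular points are nodes, and they lie off $xz=0$.

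Let $S$ be a small neighbourhood of $\Gamma_0$ in the linear system of curves of degree $d+1$ whose equation in the chart $z=1$ belongs to the ideal $(y,x^k)^2$. Substitute $y=x^kv$ in such an equation and divide by $x^{2k}$. On $x=0$ the result is a quadratic polynomial in $v$, with simple roots close to $0$ and $1$. So all these curves have an $A_{2k-1}$ at $p$, and the substitution separates the branches simultaneously.

We obtain a family $\mathcal C\to S$ of nodal curves of arithmetic genus $g=\frac{d(d-1)}2-k$, with two sections $p_1,p_2$. On the central fibre $p_1\in C_m$ and $p_2\in C_1$. This fibre is connected because $m\geq3$. We apply Lemma \ref{smoothing} to
$$\mathcal M=\OO(d)\big(-(n-k)p_1-(k-1)p_2\big).$$
Hypothesis \texttt{1} is clear.

\emph{Hypothesis \texttt{2}.} By the Morse lemma with parameters, the differential of $q_\nu$ at $\Gamma_0$ is, up to a nonzero factor, the evaluation at $\nu$. So we need a form in the linear system which vanishes at every node except a given $\nu\in C_i\cap C_j$, $i<j$. Start with the product of the equations of the components other than $C_i$ and $C_j$.
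\begin{itemize}
\item If $i=1$ and $k=2$, multiply it by a general linear form vanishing at the second point of $C_1\cap C_j$.
\item If $i=1$ or $j=m$, multiply it by $x^k$.
\end{itemize}
The result has degree at most $d-1+k\leq d+1$. It belongs to $(y,x^k)^2$, since it is divisible by the product of two of $y$, $y-x^k$, $x^k$. It vanishes at all nodes but $\nu$. A power of $z$ brings its degree to $d+1$.

\emph{Hypothesis \texttt{3}.} The degree of $\mathcal M$ is $kd-k+1$ on $C_1$, and it is $d$ on $C_2,\dots,C_{m-1}$. Give weight $1$ to every node not on $C_m$, except for one node on $C_1$, which gets weight $k^2-k+2$. As $C_1$ carries $k(d-k)$ nodes, \eqref{flow} holds for $i=1$.

For $1<i<m$, define the weight of the node $C_i\cap C_m$ by equation \eqref{flow} for $C_i$. It equals $d$, plus the weights of the nodes on earlier components, minus $m-1-i$. It is positive because $m-1-i<d$. Equation \eqref{flow} for $i=m$ follows from the others, since both sides have sum zero over all $i$.

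The lemma gives curves $\Gamma$ for which $\widetilde\Gamma$ is smooth and connected and \eqref{star} holds. For $k=1$, the set $S$ is open in the system of all curves singular at $p$, and
$$\dim S-g=\frac{(d+1)(d+4)}2-3-\frac{d(d-1)}2+1=3d.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By Theorem \ref{structure} and Proposition \ref{curves}, there are saddle-nodes for all $d\geq2$ and nilpotent examples for all $d\geq3$. For $d=1$, take $u=y$ and $F=x$ in case \texttt{2} of Theorem \ref{structure}. The two exceptions are given by Remark \ref{low}.
\end{proof}

\section{Cubic foliations having a single singularity}

We now prove Theorem \ref{cubic}, according to the nature of the $1$-jet. In this section $d=3$ and $n=13$. In the chart $y=1$ we identify $\lambda$ with the function $\lambda/y^3$, which is the restriction of $Q$ to $\Gamma$. For a function on $\Gamma$, its \emph{norm} is the product of its values at the two roots in $z$ of $B$.

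\subsection{The nilpotent case}

\begin{pro}\label{nil}
The members of $\U(3)$ with a nilpotent singularity are, up to conjugacy, those of families \texttt{2}, \texttt{3} and \texttt{4}.
\end{pro}

\begin{proof}
In case \texttt{2} of Theorem \ref{structure} we may take $u=y-x^2$. Modulo $u$, the form $F$ is a nonzero multiple of $y^3$. The maps $(sx,s^2y)$ normalize its coefficient, and we obtain family \texttt{4}.

In case \texttt{1}, the curve $\Gamma$ is an irreducible quartic and $k\in\{2,3\}$. Let $y=0$ be its tangent at $p$. This line meets each branch with multiplicity exactly $2$, and meets $\Gamma$ nowhere else. In the chart $y=1$, the function $x$ has a simple pole and $z$ has a double pole at each $p_i$. Hence
$$B=z^2+B_3(x)z+B_4(x),\qquad\deg B_3\leq2,\quad\deg B_4=4,$$
and \eqref{star} becomes $(7-k)(p_1-p_2)\sim0$. As $\widetilde\Gamma$ has arithmetic genus $3-k$, the discriminant $B_3^2-4B_4$ has degree $8-2k$. We may make affine changes of $x$, rescale $z$, and add to $z$ an affine function of $x$.

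\emph{Suppose $k=3$.} The discriminant has two distinct roots, since $\Gamma$ is irreducible. So we may assume $B=w^2-x^2+1$ with $w=z+ax^2$, and $a\neq0$ because $\deg B_4=4$. Changing the sign of $x$ if necessary, we may assume that $x+w$ vanishes at $p_1$.

\emph{Suppose $k=2$.} Then $p_1-p_2$ has order exactly $5$, since distinct smooth points of $\widetilde\Gamma$ are not linearly equivalent. The following normalization is a variant of Tate's normal form. Let $w$ be $z$ minus the polynomial part of its expansion in $x$ at $p_1$. Then $B=w^2+Aw+C$ with $\deg A=2$, $\deg C\leq1$ and $C\neq0$. If $C$ were constant, $w$ would have divisor $2(p_1-p_2)$. So we may assume $C=vx$ with $v\neq0$, and $A=x^2+\alpha x+t$.

Let $O$ and $O'$ be the points $(x,w)=(0,0)$ and $(0,-t)$. They are smooth, and
$$\operatorname{div}w=p_1+O-2p_2,\qquad\operatorname{div}x=O+O'-p_1-p_2.$$
If $t=0$, then $w^2/x$ has divisor $3(p_1-p_2)$. So $t\neq0$, and a rescaling $(sx,s^2w)$ gives $v=t$. Now $\operatorname{div}(w+t)=O'+O''-2p_2$ with $O''=(1-\alpha,-t)$. This point is smooth, being a Cartier divisor of degree $1$. We get
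$$\operatorname{div}\frac{w^2(w+t)^2}{x^2}=5(p_1-p_2)+2O''-p_1-p_2.$$
Thus $5(p_1-p_2)\sim0$ if and only if $2O''\sim p_1+p_2$, that is, if and only if $2O''$ is a fibre of $x$. This means that $2w+A$ vanishes at $O''$, which reads $\alpha=1-t$. Finally we may assume $w=z+ax^2$, and $\deg B_4=4$ means $a(a+1)\neq0$.

So $\Gamma$ is the curve $B=0$ of family \texttt{3} or \texttt{2}. By Theorem \ref{structure} the foliation is determined by $\Gamma$ and $p_1$. It remains to check that the listed forms have a single singularity, and that their section $\lambda$ vanishes at $p_1$.

In both families, expansion shows that $B$ and $Q$ have degree $4$, with top parts $\kappa x^4$ and $\kappa x^3z$. Here $\kappa=a(a+1)$ in family \texttt{2} and $\kappa=a^2$ in family \texttt{3}. So $\deg(xQ-zB)\leq4$, and we have a form \eqref{omega} of degree $3$. Its polar curve meets $y=0$ only at $p$, where its tangent cone is $y^2$. On $\Gamma$, the polynomial $Q$ is a nonzero multiple of $M$.
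\begin{itemize}
\item In family \texttt{3}, $M=(x+w)^4$ on $\Gamma$, and its norm is $1$.
\item In family \texttt{2}, $M=-w^2(w+t)^2/\big(x^2(x-t)\big)$ on $\Gamma$, and its norm is $t^4$.
\end{itemize}
In both cases $M$ has no zero in the chart $y=1$, and it vanishes at $p_1$.
\end{proof}

\subsection{Saddle-node singularities}

\begin{pro}\label{sn}
The members of $\U(3)$ with a saddle-node are, up to conjugacy, those of family \texttt{1}. The conjugacies between them are as stated in Theorem \ref{cubic}.
\end{pro}

\begin{proof}
\emph{Step 1: $x^2\lambda$ is linear in $z$.} Take $y\partial_y$ as linear part. Then $B=xyz^2+B_3z+B_4$ is irreducible. The section $\lambda$ has order $12$ on the branch $p_1$, which is tangent to $y=0$, and order $0$ on the branch $p_2$, which is tangent to $x=0$.

Write $P=P_2z^2+P_3z+P_4$. Since $P=x\lambda$ has order $13$ at $p_1$, we have $P_2=y\ell$ for a linear form $\ell$. The quintic form $L=xP-\ell B$ has degree at most $1$ in $z$, and equals $x^2\lambda$ on $\Gamma$. It has order $14$ at $p_1$, so its coefficient of $z$ is divisible by $y$. In the chart $y=1$, therefore,
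$$B=xz^2+B_3z+B_4,\qquad x^2\lambda=L=Vz+U,\qquad\deg V\leq3,\quad\deg U\leq5.$$

\emph{Step 2: orders.} Let $e_i\in\{1,2\}$ be the ramification index of the function $x$ at $p_i$. The orders of $x$, $z$, $L$ are
$$-e_1,\ -e_1-1,\ 9-5e_1\quad\text{at }p_1,\qquad\qquad e_2,\ -1,\ 2e_2-3\quad\text{at }p_2.$$
If $e_1=2$, then at $p_1$ the term $U$ has even order, and $Vz$ is zero or has odd order at most $-3$. So $L$ cannot have order $-1$. Hence $e_1=1$, and $B_3$ has degree $3$. Call its leading coefficient $a$.

At the second point above $x=\infty$, the function $L$ has a pole of order $5$ and $z=O(x)$. So $\deg U=5$. At $p_1$ we have $z=-ax^2+O(x)$ and $L\to0$. So $\deg V=3$ and $U/V=ax^2+O(x)$. After adding an affine function of $x$ to $z$, we get
$$L=V\zeta+T,\qquad B=x\zeta^2+b\zeta+c,\qquad\zeta=z+ax^2,\quad\deg T\leq2.$$
Here $b=B_3-2ax^3$ is cubic, with leading coefficient $-a$.

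At $p_2$ there are two possibilities:
\begin{itemize}
\item[(i)] $e_2=1$. Then $L$ has a simple pole, so $V(0)\neq0$.
\item[(ii)] $e_2=2$. Then $b(0)=0$ and $L$ has a simple zero. By parity, $V$ has a simple zero at $0$ and $T(0)=0$.
\end{itemize}

\emph{Step 3: the norm.} The norm of $L$ has neither zero nor pole on $\C^*$, and it has a simple pole at infinity. After rescaling $L$ it equals $x$, that is,
\begin{equation}\label{norm}
xT^2-bTV+cV^2=x^2.
\end{equation}
In both cases (i) and (ii), this shows that $V$ divides $T^2-x$. Write $T^2-x=VW$. As $T^2-x\neq0$, we have $\deg T=2$ and $\deg W=1$. Then \eqref{norm} becomes
$$T(b-TW)=V(c-W^2).$$
In case (i), $T$ and $V$ are coprime. In case (ii), $T$ and $V/x$ are coprime, and $x$ divides $b-TW$. In both cases $V$ divides $b-TW$. Comparing degrees, we find a constant $\beta$ with $b=TW+\beta V$ and $c=W^2+\beta T$.

\emph{Step 4: normalization.} The remaining freedom is to replace $(x,z)$ by $(\theta^{-2}x,\kappa z)$ and $L$ by $\theta L$. This multiplies the leading coefficients of $T$ and $W$ by $\theta^{-3}$ and $(\theta\kappa)^{-1}$. We make both equal to $-1$. If $\sigma$ is the value of $T$ at the root of $W$, then $W=\sigma^2-x$ and $T=\sigma+(x+\tau)W$ for some $\tau$. The leading coefficient of $b$ gives $a=\beta-1$, so $\beta\neq1$. We are left with $\theta^3=1$ and $\kappa=\theta^{-1}$, which sends $(\sigma,\tau,\beta)$ to $(\theta\sigma,\theta^2\tau,\beta)$. All other choices were forced, so these are the only conjugacies.

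With $D=Wc+\beta b$, the relation $T^2-VW=x$ gives
\begin{equation}\label{D}
DV=b^2-xW^2,\qquad DT=bc+\beta xW,\qquad DW=c^2-\beta^2x.
\end{equation}
So $D(0)=0$ if and only if $b(0)=c(0)=0$, that is, if and only if $x$ divides $B$. Hence $D(0)\neq0$. The foliation is determined by $\Gamma$ and $p_1$, so it remains to check the listed form.

\emph{Step 5: the converse.} Take any $(\sigma,\tau,\beta)$ with $a=\beta-1\neq0$ and $D(0)\neq0$. Put $L=V\zeta+T$ and $K=T\zeta+W$. Then \eqref{norm} holds, and \eqref{D} gives
$$DL=(b-x\zeta)B+x^2\zeta^3+\beta xK.$$
Modulo $x$, it also gives $D(0)L\equiv b(0)B$ and $D(0)K\equiv c(0)B$. Hence, modulo $x^2$,
$$D(0)L+(xz-b)B\equiv x\big(\beta K-D'(0)L\big)\equiv(\gamma-b'(0))\,xB.$$
So $Q$ is a polynomial.

The terms in $x^5$ cancel in $B$, so $B$ has degree $4$, and its tangent cone at $p$ is $xy$. The polynomial $L$ has degree $5$. In homogeneous coordinates,
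$$x^2Q=D(0)\,yL+\big(xz-b(0)y^2-\gamma xy\big)B.$$
Thus $Q$ is a quartic form and $y$ divides $xQ-zB$. We have a form \eqref{omega}, with $\lambda=D(0)L/x^2$. We check that $\lambda$ has no zero.
\begin{itemize}
\item Where $xy\neq0$, this follows from \eqref{norm}.
\item On $y=0$, the form $L$ restricts to $-ax^5$.
\item On $x=0$, the curve $\Gamma$ has a point other than $p$ only if $b(0)\neq0$. Then $x$ is a local coordinate at this point, and $V(0)\neq0$ by \eqref{D}. So $L$ has a simple pole at $p_2$. As its norm is $x$, it vanishes to order exactly $2$ at the point in question.
\end{itemize}
So $p$ is the only singular point. The branch on which $\lambda$ does not vanish is the one tangent to $x=0$, because $V(0)\neq 0$ gives $L$ a simple pole there when $b(0)\neq0$, and \eqref{norm} gives it a simple zero there when $b(0)=0$.
\end{proof}

\begin{eg}
The parameters $(\sigma,\tau,\beta)=(0,0,2)$ give
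$$\big(xz^2+(x^3+2)z+x^2\big)\,\dd z-\big(z^3+x^2z^2-5xz-4x^3-2\big)\,\dd x.$$
\end{eg}

\subsection{Case of a zero $1$-jet}

We first justify the notation $X(f,g,\Pi)$.

\begin{lem}\label{monoid}
Let $f,g$ be coprime forms in $x,y$ of degrees $r\geq2$ and $r+1$. Let $\mathcal V$ be the space of fields $X=X_{r-1}+X_r+\phi\R$ such that $\det(\R,X)=\rho(f+g)$ for some $\rho\in\C$. On the curve $zf+g=0$, such a field has $\lambda=\Pi/f^2$, where $\Pi$ is a form in $x,y$ of degree $3r$. The map $X\mapsto\Pi$ is a linear isomorphism from $\mathcal V$ onto the space of these forms, and $\rho$ is given by \eqref{rho}.
\end{lem}

\begin{proof}
Write $X_j=E_j\partial_x+G_j\partial_y$. Substituting $z=-g/f$ in $\lambda=\phi+(zE_r+z^2E_{r-1})/x$ gives
$$\Pi=\phi f^2-g\,\frac{E_rf-E_{r-1}g}{x}.$$
This is a polynomial. Indeed $\rho(E_rf-E_{r-1}g)=x(E_rG_{r-1}-E_{r-1}G_r)$, and if $\rho=0$ then $x$ divides both $E_j$.

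If $\Pi=0$, then $P$ and $Q$ are constant multiples of the irreducible form $zf+g$. The relation $xQ-yP=\rho z(zf+g)$ then forces $P=Q=0$. So the map is injective. It is bijective because
$$\dim\mathcal V=1+(r-1)+r+(r+1)=3r+1.$$

For \eqref{rho} we may assume $x\nmid fg$. In the decomposition
$$\frac{\Pi}{fg^2}=\frac{\phi f}{g^2}-\frac{E_r}{xg}+\frac{E_{r-1}}{xf},$$
only the last term has poles on $f=0$. By the residue theorem, the sum in \eqref{rho} equals $-E_{r-1}(0,1)/f(0,1)$, which is $\rho$.
\end{proof}

\begin{pro}\label{zero}
The members of $\U(3)$ with zero $1$-jet are, up to conjugacy, those of families \texttt{5} to \texttt{10}.
\end{pro}

\begin{proof}
Write $X=X_2+X_3+\phi\R$. Then $B=zB_3+B_4$, with $B_{j+1}=\det(\R,X_j)$. On a line through $p$ contained in $\Gamma$ we have $X_j=\lambda_j\R$ and $\lambda=\phi+\lambda_3z+\lambda_2z^2$. So $\lambda$ has no zero on this line if and only if
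\begin{equation}\label{line}
X_2\text{ and }X_3\text{ vanish on the line, and }\phi\text{ does not.}
\end{equation}
In each case below we impose that $\lambda$ has no zero on each component of $\Gamma$. The conditions found are therefore necessary and sufficient.

\emph{Suppose $B_3\neq0$.} Write $B=h\,(zf+g)$ with $f,g$ coprime. The irreducible curve $zf+g=0$ must pass through $p$, so $1\leq\deg f\leq3$. Its points other than $p$ correspond to the directions $(x:y)$ where $f\neq0$.

If $\deg f=3$, Lemma \ref{monoid} gives family \texttt{5}.

If $\deg f=2$, then $h$ is linear. By \eqref{line}, $h$ divides $X_2$ and $X_3$, and $\phi\equiv m^3$ modulo $h$ for a linear form $m$ independent of $h$. By Lemma \ref{monoid}, $X=hX(f,g,\Pi)+m^3\R$ with $\rho\neq0$. On the cubic, $\lambda=(h\Pi+m^3f^2)/f^2$. This is family \texttt{6}.

If $\deg f=1$, we may assume that $zf+g$ is $u=yz-x^2$. On this conic $\lambda=\kappa y^3$ with $\kappa\neq0$. So $X-\kappa y^3\R$ is divisible by $u$, and
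$$X=u(Y_1+\ell\R)+\kappa y^3\R,\qquad\det(\R,Y_1)=h,$$
with $Y_1$ a linear field and $\ell$ a linear form. By \eqref{line}, $Y_1$ vanishes on every line of $(h=0)$. Since $Y_1\neq0$, the form $h$ is a square. Using the automorphisms which preserve $p$ and the conic, we may assume that its line is $x=0$ or $y=0$.
\begin{itemize}
\item For $x=0$, the field $Y_1$ is a multiple of $x\partial_y$, and \eqref{line} means $x\mid\ell$.
\item For $y=0$, the field $Y_1$ is a multiple of $y\partial_x$, and \eqref{line} means $y\nmid\ell$.
\end{itemize}
The maps $(sx,s^2y)$ normalize $\kappa$. We obtain families \texttt{7} and \texttt{8}.

\emph{Suppose $B_3=0$.} Then $\Gamma$ is a union of lines through $p$, and $X_2$ is the product of $\R$ by a linear form. If this form is nonzero, \eqref{line} shows that $\Gamma$ is supported on its zero line, say $x=0$. Then $X_3=x^3\partial_y+x\ell\R$, and a homothety gives family \texttt{9}.

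If $X_2=0$, then $X_3$ is divisible by the reduced equation of $\Gamma$, which therefore has degree at most $3$. So we may assume that $B$ is $x^4$, $x^3y$, $x^2y^2$ or $x^2y(x-y)$. These give the four fields of family \texttt{10}, in this order.
\end{proof}

Theorem \ref{cubic} follows from Propositions \ref{nil}, \ref{sn} and \ref{zero}. The ten families are distinguished by the multiplicity of $p$ and by the type of $\Gamma$.

\section{The variety of foliations with a single singularity}

\subsection{Dimension of the components}

The following lemma is the bound of \cite{AP}, stated for each component.

\begin{lem}\label{lower}
Every irreducible component of $\U(d)$ has dimension at least $3d+2$.
\end{lem}

\begin{proof}
The singular scheme defines a morphism from $\mathscr F(2;d)$ to the Hilbert scheme of $n$ points of the plane, which is smooth of dimension $2n$ \cite{Fo}. The subschemes supported at one point form an irreducible closed subset of dimension $n+1$ \cite{Br}. Its preimage is $\U(d)$. So each component of $\U(d)$ has codimension at most $n-1=d^2+d$.
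\end{proof}

\begin{proof}[Proof of Theorem \ref{variety}, point \texttt{1}]
Let $\F_0$ be the foliation attached to a curve given by Proposition \ref{curves} for $k=1$. A member of $\U(d)$ close to $\F_0$ has a saddle-node close to $p$, which we bring back to $p$ by a translation. The branch $p_1$ is tangent to the kernel of the linear part, so it varies continuously. By Theorem \ref{structure}, the foliation is determined by the translation and by its polar curve, which lies in the family of dimension $3d$ of Proposition \ref{curves}. Thus $\U(d)$ has dimension at most $3d+2$ at $\F_0$. Lemma \ref{lower} gives equality, and being a saddle-node is an open condition on $\U(d)$.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem \ref{variety}, point \texttt{2}]
For $d=2$, the four orbits have dimensions $6,7,7,8$ \cite{CDGM}. By Lemma \ref{lower}, $\U(2)$ is the closure of the last one.

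For $d=3$, the conjugates of family \texttt{1} form an irreducible set. By Lemma \ref{lower}, it suffices to see that the conjugates of each other family form a set of dimension at most $10$.
\begin{itemize}
\item Families \texttt{2} and \texttt{3} have at most two parameters, and the group has dimension $8$.
\item In families \texttt{4}, \texttt{7} and \texttt{8}, a conic with a marked point has $6$ parameters. There remain $4$, $3$ and $3$ parameters respectively.
\item In family \texttt{5}, a quartic with a triple point has $10$ parameters. It carries finitely many $\Pi$ up to a scalar.
\item In family \texttt{6}, the singular cubic and the line $h=0$ have $9$ parameters. The foliation is then determined by $h\Pi+m^3f^2$, which has finitely many values up to a scalar, and by $m^3$ modulo $h$. The latter is a free parameter only when $h\mid f$, and then $h$ has finitely many positions. The dimension is at most $9$.
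\item In families \texttt{9} and \texttt{10}, count the configuration of lines through $p$ and the free coefficients. The dimensions are at most $3+7$ for family \texttt{9}, and $3+6$, $4+5$, $4+5$, $5+4$ for family \texttt{10}.
\end{itemize}

For $d\geq4$, consider the fields
$$X=x^d\partial_y+(\kappa y^d+xH)\R,\qquad\kappa\neq0,\quad H\in\C[x,y],\quad\deg H\leq d-1.$$
Here $B=x^{d+1}$, and $\lambda=\kappa y^d$ on $x=0$. So $p$ is the only singular point, and the $1$-jet there is zero. Letting $p$ and the line vary, we obtain a subset of $\U(d)$ of dimension $\frac{d(d+1)}2+4$, which is at least $3d+2$. It cannot lie in the component of point \texttt{1}, in which the foliations with zero $1$-jet form a proper closed subset.
\end{proof}

In particular, every foliation of degree $2$ or $3$ with a single singularity is a limit of foliations whose only singularity is a saddle-node.

\subsection{Prescribed Milnor numbers}

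\begin{proof}[Proof of Theorem \ref{variety}, point \texttt{3}]
Take $\F_0$ as above, with linear part $y\partial_y$. For $\F$ close to $\F_0$, all singular points are close to $p$. There the curve $Q=0$ is a smooth graph over the $x$-axis, so these points have nonzero $1$-jet. The restriction of $P$ to this curve is a unit times a Weierstrass polynomial of degree $n$ in $x$. Its roots correspond to the singular points, and their multiplicities are the Milnor numbers.

Translate $x$ so that the roots have sum zero. The remaining coefficients define a holomorphic map
$$\Phi\colon(\mathscr F(2;d),\F_0)\longrightarrow(\C^{n-1},0).$$
Its zero fibre is the germ of $\U(d)$, of dimension $3d+2=\dim\mathscr F(2;d)-(n-1)$. A holomorphic map between manifolds is open near a point where the dimension of the fibre is the difference of their dimensions. So the image of $\Phi$ contains a neighbourhood of $0$. Such a neighbourhood contains polynomials whose roots have any prescribed multiplicities of sum $n$.
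\end{proof}

\section*{Index of notation}

\begin{tabular}{ll}
$n$, $p$ & the number $d^2+d+1$, the point $(0:0:1)$\\
$\mathscr F(2;d)$ & foliations of degree $d$ on $\PP$\\
$\U(d)$ & those with a single singular point\\
$\R$ & radial field $x\partial_x+y\partial_y$\\
$\Gamma$, $\widetilde\Gamma$ & polar curve $(B=0)$, and its normalization at $p$\\
$\lambda$ & section $P/x=Q/y$ of $\OO_\Gamma(d)$ over $\Gamma\setminus\{p\}$\\
$p_1,p_2$ & points of $\widetilde\Gamma$ where $\lambda$ has orders $n-k$ and $k-1$\\
$X(f,g,\Pi)$, $\rho$ & field and constant of Lemma \ref{monoid}
\end{tabular}

\end{document}
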